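# Forward splitting methods of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that splitting methods whose coefficients all have positive real part exist in every order. This answers a question of Blanes, Casas, Chartier and Murua in the stronger form left open by Beauchard, Busnot Laurent and Marbach. One operator can even be advanced by equal real steps, and the others by steps arbitrarily close to these in relative size. We determine the sharp sector in which an integrator can be composed to arbitrary order. We also show that order $p$ needs only $\exp(O(\log^2p))$ stages, both in any given sector and with real coefficients, and always needs more than $p^2/16$.

## 1. The problem and the results

Let $X_0,\dots,X_m$, with $m\ge1$, be noncommuting indeterminates and put $H=X_0+\dots+X_m$. A *splitting method with $N$ stages* is a product
$$\Psi(h)=\prod_{j=1}^N e^{c_{j0}hX_0}\cdots e^{c_{jm}hX_m}$$
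with constants $c_{ji}\in\mathbb C$. It has *order $p$* if $\Psi(h)=e^{hH}+O(h^{p+1})$ as formal series. Products are ordered from left to right. For $0<\theta\le\pi/2$, write
$$\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}.$$

Real methods of order greater than two have negative coefficients [10, 13], so they cannot be used for diffusion equations. Complex coefficients with positive real part avoid this obstruction. The problem is whether such methods have an order barrier of their own.

### Previous results

* Castella, Chartier, Descombes and Vilmart [5] and Hansen and Ostermann [7] reached order 14 in 2009.
* Blanes, Casas, Chartier and Murua [3] proved that this recursive construction cannot pass order 14. They constructed a method of order 16, and one of order 6 with real positive $c_{j0}$. They reached order 44 with $\operatorname{Re}c_{j0}\ge0$ and asked about arbitrary order [3, Remark 2.7].
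* Beauchard, Busnot Laurent and Marbach [1] obtained every order, for two operators, with $c_{j0}>0$ and *unrestricted* complex $c_{j1}$. Their first open problem asks whether every order is possible when *all* coefficients have positive real part.
* For real coefficients, the standard constructions of order $p$, due to Suzuki [12] and Yoshida [14], have length exponential in $p$. Murota, Dai and Koczor [9] recently approximated unitary evolutions with error exponentially small in $q$ using $\widetilde O(q^2)$ exponentials. Their result is a norm estimate and uses inverse evolutions. Our length bounds concern the exact order conditions, and we do not claim to improve their cost for a given accuracy.

### New results

**Theorem A.** Let $m,p\ge1$ and $\eta>0$. For every sufficiently large $N$ there are $\beta_{ji}\in\mathbb C$ with $|\beta_{ji}-1|<\eta$ such that
$$\prod_{j=1}^N e^{hX_0/N}\,e^{\beta_{j1}hX_1/N}\cdots e^{\beta_{jm}hX_m/N}$$
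has order $p$.

Taking $\eta<1$ solves the open problem of [1]. The theorem also covers the case where one flow exists only for real positive times and the others only in a narrow sector (Section 7).

An *integrator of order $r\ge1$* is a formal series $S(h)=e^{hH}+O(h^{r+1})$ over any unital associative complex algebra. A *composition* of $S$ is a product $S(\gamma_1h)\cdots S(\gamma_nh)$ with $\sum\gamma_j=1$.

**Theorem B.** Let $\pi/(2r+2)<\theta\le\pi/2$. For every $p\ge2$ there are $\gamma_1,\dots,\gamma_n\in\Sigma_\theta$, with
$$n\le\exp(C_{r,\theta}\log^2p),$$
such that the corresponding composition of every integrator of order $r$ has order $p$.

The angle is sharp. If $\theta\le\pi/(2r+2)$ and $S$ has order exactly $r$, no composition with steps in $\Sigma_\theta$ has order $r+1$.

For Strang splitting the threshold is therefore $\pi/6$. The negative statement is elementary and is essentially [3, Lemma 2.2]. The positive statement is new.

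**Theorem C.** Fix $m\ge1$ and let $p\ge2$.

1. For each $\theta\in(0,\pi/2]$, there is a splitting method of order $p$ with all coefficients in $\Sigma_\theta$ and at most $\exp(C_{m,\theta}\log^2p)$ stages.
2. There is a real splitting method of order $p$ with at most $p^{\,2\log_2p+C_m}$ stages.
3. Every real or complex splitting method of order $p$ has more than $p^2/16$ stages.

These are existence results with large constants. We give no bound on $N$ in Theorem A, and we do not decide whether polynomial length is possible in Theorem C.

### Method

Bernier [2] treats splitting as an *exact factorization problem in a finite-dimensional Lie group*. He solves it by the implicit function theorem, with the adjoint action of the generator supplying the missing directions, and transfers the factorization to operators by a morphism. His operators are quadratic and his group is symplectic.

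Like him, we use the implicit function theorem, here in a free nilpotent group, where an exact factorization is precisely a method of order $p$. For the length bounds we factorize exactly in a much smaller group, in which the error terms commute, and use Brouwer's theorem in place of local inversion.

## 2. A regular factorization in a nilpotent group

Take free generators $H,Y_1,\dots,Y_m$ with positive integer weights, $H$ having weight one. Work in the free associative complex algebra on them, modulo words of weight greater than $p$. Multiplying the generators by nonzero scalars defines an automorphism of this algebra.

Let $\mathfrak g$ be the Lie algebra generated by $H$ and the $Y_i$. Put $V=\operatorname{span}(Y_i)$, and let $\mathfrak n$ be the ideal of $\mathfrak g$ generated by $V$. Then $\mathfrak g=\mathbb CH\oplus\mathfrak n$. By the Baker–Campbell–Hausdorff (BCH) formula, the sets
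$$G_\tau=\exp(\tau H+\mathfrak n)=\exp(\mathfrak n)\,e^{\tau H}$$
satisfy $G_\tau G_{\tau'}=G_{\tau+\tau'}$. The logarithm identifies each $G_\tau$ with a complex affine space.

**Proposition 1.** For every neighbourhood $\Omega$ of $0$ in $V$ there are $M\ge1$ and $v^0\in\Omega^M$ such that the map
$$\Phi:V^M\to G_1,\qquad \Phi(v)=\prod_{j=1}^M\exp\frac{H+v_j}{M},$$
satisfies $\Phi(v^0)=e^H$ and is a submersion at $v^0$.

The proof uses two devices from control theory: a maximal-rank argument, and symmetrization as in Sussmann [11]. That complex controls remove sign obstructions was shown in [1].

*Proof.* For a finite word $v=(v_1,\dots,v_M)$ with letters in $V$, put $P(v)=\prod_j e^{H+v_j}\in G_M$. Let $R(v)\subset\mathfrak n$ be the range of $\delta v\mapsto dP(v)[\delta v]\,P(v)^{-1}$. Call $v$ *regular* if $R(v)=\mathfrak n$. For a concatenation of words,
$$R(vw)=R(v)+\operatorname{Ad}_{P(v)}R(w).\tag{1}$$

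*Step 1: a regular word exists.* Choose $v$ with $\dim R(v)$ maximal, and let $\mathfrak r=\sum_wR(w)$, summed over all words. By (1) and maximality,
$$\operatorname{Ad}_{P(v)}\mathfrak r\subset R(v)\subset\mathfrak r.$$
Comparing dimensions gives $\mathfrak r=R(v)$.

By (1) again, $\mathfrak r$ is invariant under $e^{\operatorname{ad}(H+y)}$ for every $y\in V$. This operator is unipotent, so its logarithm $\operatorname{ad}(H+y)$ is a polynomial in it and also preserves $\mathfrak r$. Thus $\mathfrak r$ is an ideal of $\mathfrak g$.

The one-letter word $0$ gives $\varphi(\operatorname{ad}H)V\subset\mathfrak r$, where $\varphi(x)=(e^x-1)/x$. The inverse of $\varphi(\operatorname{ad}H)$ is a polynomial in $\operatorname{ad}H$. Hence $V\subset\mathfrak r$, and so $\mathfrak r=\mathfrak n$.

*Step 2: some regular word satisfies $P(v)=e^{MH}$.* Let $\zeta=e^{2\pi i/(p+1)}$, and let $\sigma$ be the automorphism that fixes $H$ and multiplies each $Y_i$ by $\zeta$. Every monomial occurring in $\mathfrak n$ contains between $1$ and $p$ letters $Y_i$. Therefore $\sum_{a=0}^p\sigma^a=0$ on $\mathfrak n$.

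Let $\mathfrak n_k$ be the part of $\mathfrak n$ of weight at least $k$. Suppose that $v$ is regular, of length $M$, and that $P(v)=e^Ze^{MH}$ with $Z\in\mathfrak n_k$. The concatenation $v'=v(\zeta v)\cdots(\zeta^pv)$ is regular by (1), and
$$P(v')=\Big(\prod_{a=0}^p\exp\big(e^{aM\operatorname{ad}H}\sigma^aZ\big)\Big)e^{(p+1)MH}.$$
By BCH, the product in parentheses is $e^{Z'}$ with
$$Z'\equiv\sum_a\sigma^aZ=0\pmod{\mathfrak n_{k+1}}.$$
Since $\mathfrak n_1=\mathfrak n$ and $\mathfrak n_{p+1}=0$, repeating this $p$ times gives the required word.

*Step 3: rescaling.* Let $v$ be this word and $M$ its length. For $\varepsilon\neq0$, the automorphism $H\mapsto H/M$, $Y_i\mapsto\varepsilon Y_i/M$ sends $P(w)$ to $\Phi(\varepsilon w)$ for all $w\in V^M$. Take $v^0=\varepsilon v$ with $\varepsilon$ small. ∎

We use the implicit function theorem in the following form.

**Lemma 2.** Let holomorphic maps $f_n$ with values in $\mathbb C^b$ converge uniformly to $f$ near $x^0\in\mathbb C^a$. If $df(x^0)$ is onto, then for large $n$ there are points $x_n$ with $f_n(x_n)=f(x^0)$ and $x_n\to x^0$.

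*Proof.* Restrict to an affine subspace through $x^0$ on which $J=df(x^0)$ is invertible. By Cauchy's estimates the convergence is $C^1$. On any sufficiently small closed ball centred at $x^0$, the map $x\mapsto x-J^{-1}(f_n(x)-f(x^0))$ is therefore a contraction of the ball into itself for large $n$. ∎

## 3. Existence in every order

### Proof of Theorem A

Take $H=\sum_{i=0}^m X_i$ and $Y_i=X_i$ for $i\ge1$ as free generators of weight one. Write $v_j=\sum_{i\ge1}w_{ji}X_i$. Proposition 1 gives $M$ and $v^0$ with all $|w^0_{ji}|<\eta$.

Write $N=n_1+\dots+n_M$ with integers $n_j$ satisfying $|n_j-N/M|\le1$, and put
$$\Phi_N(v)=\prod_{j=1}^M\Big(e^{X_0/N}\prod_{i=1}^me^{(1+w_{ji})X_i/N}\Big)^{n_j}.$$
Since $X_0\in H+\mathfrak n$, this polynomial map takes values in $G_1$. By BCH, the expression in parentheses is $\exp\big((H+v_j)/N+O(N^{-2})\big)$, locally uniformly in $v$. Thus $\Phi_N\to\Phi$ locally uniformly.

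For all large $N$, Lemma 2 gives $v$ with $\Phi_N(v)=e^H$ and all $|w_{ji}|<\eta$. Under the substitution $X_i\mapsto hX_i$, this identity says that the method has order $p$. ∎

### Proof of Theorem B, except for the length bound

Write $\log S(h)=hH+\sum_{k>r}h^kE_k$. The error of a composition at degree $r+1$ is $\big(\sum\gamma_j^{r+1}\big)E_{r+1}$. If $\theta\le\pi/(2r+2)$, each $\gamma_j^{r+1}$ has positive real part, so the sum is nonzero. This proves sharpness.

Now let $\theta>\pi/(2r+2)$. We may assume $p>r$. Regard $H,E_{r+1},\dots,E_p$ as free generators, with $E_k$ of weight $k$, and put
$$E(\lambda)=\sum_{k=r+1}^p\lambda^kE_k\in V,\qquad S(\lambda)=\exp(\lambda H+E(\lambda)).$$
It suffices to factor $e^H$ as a product of elements $S(\gamma)$ with $\gamma\in\Sigma_\theta$. The morphism $H\mapsto hH$, $E_k\mapsto h^kE_k$ then transfers the identity to every integrator of order $r$. Take $M$ and $v^0$ from Proposition 1, with $\Omega=V$.

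*The convex cone generated by $E(\Sigma_\theta)$ is $V$.* Otherwise it lies in a closed real half-space. Then some nonzero polynomial $f(\lambda)=\sum_{k=r+1}^pf_k\lambda^k$ has $\operatorname{Re}f\ge0$ on $\Sigma_\theta$. Its degree $k$ satisfies $2k\theta>\pi$, so its leading term has negative real part along some ray of $\Sigma_\theta$. Going to infinity along that ray gives a contradiction.

Each $v_j^0$ is therefore a finite sum $\sum_ic_iE(\lambda_i)$ with $c_i>0$ and $\lambda_i\in\Sigma_\theta$. We can require $p-r$ distinct nodes $\lambda_i$: subtract $p-r$ such terms first, then represent the remainder. By the Vandermonde determinant, the sum is then a submersion as a function of the nodes.

By Lemma 2 we can make the $c_i$ rational, moving the nodes slightly. Repeating nodes, we can make all weights equal to $1/Q$, for one integer $Q$ common to all $j$. We obtain disjoint finite index sets $I_j$ and a map
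$$v(\lambda)=(v_j(\lambda))_{j\le M},\qquad v_j(\lambda)=\frac1Q\sum_{i\in I_j}E(\lambda_i).$$
It takes the value $v^0$, and is a submersion, at a point $\lambda^0$ with all coordinates in $\Sigma_\theta$.

For a large integer $n$, define
$$\tau_j=\frac1{Mn}-\frac1{n^2}\sum_{i\in I_j}\lambda_i,\qquad
C_{j,n}(\lambda)=S(\tau_j/n^{2p})^{n^{2p}}\prod_{i\in I_j}S(\lambda_i/n^2).$$
Then $C_{j,n}(\lambda)\in G_{1/(Mn)}$. Let $D_n$ be the automorphism that fixes $H$ and sends $E_k$ to $n^{2k}E_k/(QMn)$. Since $2\le k\le p$ and $\tau_j=O(1/n)$,
$$D_nS(\lambda_i/n^2)=\exp\Big(\frac{\lambda_iH}{n^2}+\frac{E(\lambda_i)}{QMn}\Big),\qquad
D_n\big(S(\tau_j/n^{2p})^{n^{2p}}\big)=\exp\big(\tau_jH+O(n^{-3})\big).$$
BCH now gives
$$D_nC_{j,n}(\lambda)=\exp\Big(\frac{H+v_j(\lambda)}{Mn}+O(n^{-2})\Big).$$
Hence the $G_1$-valued polynomial maps $D_n\prod_jC_{j,n}(\lambda)^n$ converge locally uniformly to $\Phi(v(\lambda))$.

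By Lemma 2, for large $n$ they take the value $e^H$ at points $\lambda$ tending to $\lambda^0$. Since $D_n$ is an automorphism fixing $e^H$, we get $\prod_jC_{j,n}(\lambda)^n=e^H$. For large $n$ all $\lambda_i$ and $\tau_j$ lie in $\Sigma_\theta$, so all the steps do. ∎

## 4. Doubling the order at polynomial cost

Up to twice the order of an integrator, the order conditions for its compositions are linear in its error terms. This classical simplification underlies the passage from order 8 to order 16 in [3]. We solve these conditions with polynomially many steps.

### 4.1 The conditions

For $d\ge2$ let
$$\mathcal P_d=\operatorname{span}_{\mathbb C}\{\lambda^ks^l:\ k\ge d,\ l\ge0,\ k+l<2d\}.$$
Its complex dimension is $d(d+1)/2$.

Consider a product of factors $S(\lambda h)$, of *duration* $\lambda$, and $S(\lambda h)^{-1}$, of duration $-\lambda$. The *starting time* $s$ of a factor is the sum of the preceding durations. Its *contribution* on $F\in\mathcal P_d$ is $F(\lambda,s)$ in the first case and $-F(\lambda,s-\lambda)$ in the second.

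**Lemma 3.** Let $S(h)=e^{hH}+O(h^d)$. If the total duration is $T$ and the contributions sum to zero for every $F\in\mathcal P_d$, then the product equals $e^{ThH}+O(h^{2d})$.

*Proof.* Write $S(h)=(1+\sum_{k\ge d}h^kR_k)e^{hH}$ and move all exponentials of $H$ to the right. Terms containing two $R_k$ are $O(h^{2d})$. The coefficient of $h^{k+l}(\operatorname{ad}H)^lR_k/l!$ is the sum of the contributions on $\lambda^ks^l$. ∎

### 4.2 An exact balancing lemma

The next lemma combines the Shapley–Folkman principle with the topological method used for designs by Bondarenko, Radchenko and Viazovska [4]; see also Kane [8].

**Lemma 4.** Let $W$ be a real normed space of finite dimension $D\geq1$, and let $K\subset\mathbb C$ be compact and convex. Let $v_0,\dots,v_M:K\to W^*$ be continuous, with $\|v_i(z)\|\le L$. Suppose that
$$\sum_i\max_{z\in K}\langle v_i(z),F\rangle>2LD\qquad\text{whenever }\|F\|=1.$$
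Then there are $z_i\in K$ with $\sum_iv_i(z_i)=0$.

*Proof.* By compactness there are $\eta>0$ and a finite set $Z\subset K$ such that the sum, with maxima taken over $Z$, is at least $2LD+\eta$ on the unit sphere.

Choose real numbers $c_{i,z}$ with $2\sum_i\max_{z\in Z}|c_{i,z}|<\eta$, and put
$$a_i(z,F)=\langle v_i(z),F\rangle+c_{i,z}.$$
We can choose them so that, for every $F$, the function $a_i(\cdot,F)$ has a unique maximizer on $Z$ for all but at most $D$ indices $i$. Indeed, ties at $D+1$ distinct indices give $D+1$ linear equations for $F\in W$, whose right-hand sides are independent differences of the $c_{i,z}$. Solvability confines $c$ to a proper subspace, and only finitely many such subspaces arise.

Define continuous maps
$$z_i^n(F)=\frac{\sum_{z\in Z}z\,e^{na_i(z,F)}}{\sum_{z\in Z}e^{na_i(z,F)}}\in K,\qquad
T_n(F)=\sum_iv_i(z_i^n(F)).$$
Suppose that no $T_n$ has a zero. Identify $W^*$ with $W$ by an inner product, and apply Brouwer's theorem to $F\mapsto-T_n(F)/\|T_n(F)\|_W$ on the unit ball of $W$. This gives unit vectors $F_n$ with $\langle T_n(F_n),F_n\rangle<0$. Pass to a subsequence with $F_n\to F$.

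For all but at most $D$ indices, $z_i^n(F_n)$ tends to the maximizer of $a_i(\cdot,F)$. At that point $\langle v_i,F\rangle$ is within $2\max_z|c_{i,z}|$ of its maximum over $Z$. Each remaining index loses at most $2L$. Hence
$$\liminf_n\langle T_n(F_n),F_n\rangle\ge 2LD+\eta-2\sum_i\max_z|c_{i,z}|-2LD>0,$$
a contradiction. ∎

### 4.3 Polynomial estimates

We use four classical inequalities. In the first three, $f$ is a complex polynomial of degree at most $d$.

* Markov: $\max_{[0,M]}|f'|\le(2d^2/M)\max_{[0,M]}|f|$.
* Bernstein: $|f(x)|\le\big(|x|+\sqrt{|x|^2+1}\big)^d\max_{[-1,1]}|f|$ for $x\in\mathbb C$.
* Growth on discs: multiplying the radius of a disc by $R\ge1$ multiplies $\max|f|$ by at most $R^d$.
* Carathéodory: if $u$ is holomorphic with $\operatorname{Re}u\ge0$ on the disc of centre $z$ and radius $R$, then $|u'(z)|\le2\operatorname{Re}u(z)/R$.

**Lemma 5.** Let $M\ge4d^2$ be an integer, $t\in[0,M]$, and $w\in\mathbb C$ with $|w|\le1$. If $\deg f\le d$ and $\max_{[0,M]}|f|=1$, then
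$$|f(t+w)-f(t)|\le\frac{4d^2}M,\qquad \sum_{i=0}^M|f(i)|\ge\frac M{16d^2}.\tag{2}$$
If $F\in\mathcal P_d$ and $\|F\|_0=\max_{[1/4,1/2]\times[0,M]}|F|$, then
$$|F(\lambda,t+w)|\le2\cdot4^{-d}\|F\|_0\qquad\text{for }|\lambda|\le1/144.\tag{3}$$

*Proof.* Taylor's formula and Markov's inequality bound $|f(t+w)-f(t)|$ by $e^{2d^2/M}-1\le4d^2/M$.

By Markov's inequality, $|f|\ge1/2$ on a subinterval of $[0,M]$ of length $M/(4d^2)\ge1$ adjacent to a maximum point. This subinterval contains at least $M/(8d^2)$ integers, which proves (2).

For (3), write $F(\lambda,t)=\lambda^dP(\lambda)$ with $\deg P<d$. Then $|P|\le4^d\|F\|_0$ on $[1/4,1/2]$. For $|\lambda|\le1/144$, the variable $x=8\lambda-3$ satisfies $|x|\le4$. Since $4+\sqrt{17}<9$, Bernstein's inequality gives $|P(\lambda)|\le36^d\|F\|_0$. Thus $|F(\lambda,t)|\le4^{-d}\|F\|_0$ for all $t\in[0,M]$. By the first bound in (2), the shift by $w$ costs at most a factor two. ∎

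### 4.4 Doubling in a sector

**Proposition 6.** There is an absolute constant $C_0\geq5$ with the following property. If $0<\alpha\le1$ and $d\ge C_0/\alpha$, there is a composition, with at most $e^{C_0/\alpha}d^6$ steps all lying in $\Sigma_\alpha$, that turns every integrator with error $O(h^d)$ into one with error $O(h^{2d})$.

*Proof.* Put
$$z_0=\frac1{145},\quad \rho=\frac\alpha{300},\quad \Gamma=16d^2e^{1/\rho},\quad M=\lceil512d^4\Gamma\rceil,$$
$$K=\{z\in\mathbb C:\operatorname{dist}(z,[z_0,1/2])\le\rho\}.$$
The set $K$ is compact and convex. Since $\rho/z_0<\alpha/2<\sin\alpha$, for $z\in K$ both $z$ and $1-z$ lie in $\Sigma_\alpha$. Both have modulus at most one.

*Blocks.* The block with parameter $z\in K$ consists of one step $z$ followed by 144 steps $(1-z)/144$. Its duration is exactly one, whatever the value of $z$. If it starts at time $t$, its contribution is
$$G_F(z,t)=F(z,t)+\sum_{a=0}^{143}F\Big(\frac{1-z}{144},\ t+z+\frac{a(1-z)}{144}\Big).$$
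This polynomial has degree less than $2d$ in $z$ and less than $d$ in $t$.

We use $M+1$ blocks, which start at the fixed times $0,\dots,M$. It suffices to choose their parameters so that the contributions sum to zero for all $F$. Lemma 3, followed by division of all steps by $M+1$, then gives the composition. It has $145(M+1)\le e^{C_0/\alpha}d^6$ steps if $C_0$ is large.

*A norm.* The offsets $z+a(1-z)/144$ are convex combinations of $z$ and $1$, so they have modulus at most one. By (3), on $K\times[0,M]$,
$$|G_F(z,t)-F(z,t)|\le288\cdot4^{-d}\|F\|_0,\qquad |G_F(z_0,t)|\le290\cdot4^{-d}\|F\|_0.$$
Put $\|F\|=\max_{K\times[0,M]}|G_F|$. As $d\ge5$, we have $\|F\|\ge\|F\|_0/2$, so this is a norm on $\mathcal P_d$. From now on let $\|F\|=1$. Then
$$|G_F(z_0,t)|\le\varepsilon:=600\cdot4^{-d}.$$

*From modulus to real part.* Fix $t\in[0,M]$ and write
$$g=G_F(\cdot,t),\qquad \mu=\mu(t)=\max_K\operatorname{Re}g,\qquad u=\mu-g.$$
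Since $\mu\ge-\varepsilon$, we have $|\mu|\le\mu+2\varepsilon$ and $|u(z_0)|\le\mu+3\varepsilon$. Since $\operatorname{Re}u\ge0$ on $K$, Carathéodory's inequality gives
$$|u'(z)|\le\frac{2|u(z)|}{\operatorname{dist}(z,\partial K)}$$
in the interior of $K$.

Let $\delta=1/(4d)$, $x\in[z_0,1/2]$ and $|w-x|\le(1-\delta)\rho$. Apply Grönwall's inequality along the segment from $z_0$ to $x$, and then along the segment from $x$ to $w$. This gives
$$|u(w)|\le e^{1/\rho}\delta^{-2}|u(z_0)|=\Gamma|u(z_0)|.$$
Thus $|g(w)|\le2\Gamma(\mu+3\varepsilon)$. Passing from radius $(1-\delta)\rho$ to radius $\rho$ costs at most $(1-\delta)^{-2d}\le2$. The discs of radius $\rho$ about the points $x$ cover $K$, so
$$\mu(t)\ge\frac1{4\Gamma}\max_{z\in K}|G_F(z,t)|-3\varepsilon.\tag{4}$$

*Balancing.* Choose $z_*\in K$ with $\max_{[0,M]}|G_F(z_*,\cdot)|=1$. By (2) and (4),
$$\sum_{i=0}^M\mu(i)\ge\frac M{64d^2\Gamma}-6\varepsilon M.$$
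The quantity $\varepsilon d^2\Gamma$ is an absolute constant times $d^44^{-d}e^{300/\alpha}$. If $C_0$ is large and $d\ge C_0/\alpha$, it is at most $1/768$. Consequently
$$\sum_{i=0}^M\mu(i)\ge\frac M{128d^2\Gamma}\ge4d^2>2\dim_{\mathbb R}\mathcal P_d.$$

Apply Lemma 4 with $W=\mathcal P_d$, $L=1$ and $\langle v_i(z),F\rangle=\operatorname{Re}G_F(z,i)$. It gives block parameters for which the total contribution has zero real part for every $F$. The total contribution is complex linear in $F$, so it vanishes. ∎

### 4.5 Doubling with real steps

**Proposition 7.** For all sufficiently large $d$, a product of $O(d^4)$ factors $S(\lambda h)^{\pm1}$, with $\lambda$ real, turns every integrator with error $O(h^d)$ into one with error $O(h^{2d})$.

*Proof.* Take $M=512d^4$ and $K=[-1/2,1/2]$. Let $W$ be the space of real polynomials in $\mathcal P_d$, with the maximum norm on $[0,1/2]\times[0,M]$. Its dimension is at most $d^2$, and it spans $\mathcal P_d$ over $\mathbb C$.

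The block with parameter $z$ begins with $S(zh)$ if $z\ge0$, and with $S(|z|h)^{-1}$ if $z<0$. It continues with 216 steps of size $(1-z)/216\le1/144$. Its duration is one. Its contribution $G_F(z,t)$ is continuous in $z$, because $F(0,\cdot)=0$.

By (2) and (3), for $\|F\|=1$, $t\in[0,M]$ and large $d$,
$$|G_F(z,t)-\operatorname{sgn}(z)F(|z|,t)|\le432\cdot4^{-d}+\frac{4d^2}M\le\frac1{64d^2}.$$
In particular $|G_F|\le2$. Choosing the sign of $z$ and using (2), we get
$$\sum_{i=0}^M\max_{z\in K}G_F(z,i)\ge\frac M{16d^2}-\frac{M+1}{64d^2}\ge\frac M{32d^2}=16d^2.$$
Lemma 4 applies with $L=2$. Lemma 3 and division of the steps by $M+1$ finish the proof. ∎

## 5. The upper bounds

**Length bound in Theorem B.** Fix $\theta'$ with $\pi/(2r+2)<\theta'<\theta$. Put $\kappa=\min(1,\theta-\theta')$ and $d_0=\lceil4C_0/\kappa\rceil$. Section 3 gives a composition with steps in $\Sigma_{\theta'}$ and error $O(h^{d_0})$. Its length $n_0$ does not depend on $p$.

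Let $J=\lceil\log_2(p+1)\rceil$. For $0\le i<J$ put
$$d_i=2^id_0,\qquad \alpha_i=\frac\kappa4\Big(\frac1J+2^{-i}\Big).$$
Then $\alpha_i\le1$, $d_i\ge C_0/\alpha_i$ and $\sum\alpha_i<\kappa$. Apply Proposition 6 successively with $(d_i,\alpha_i)$.

The resulting composition has order at least $p$. Each of its steps is a product of one step from each level, so the modulus of its argument is less than $\theta'+\sum\alpha_i<\theta$. Its length is at most
$$n_0\prod_{i<J}e^{4C_0J/\kappa}(2^id_0)^6=\exp\big(O_{r,\theta}(J^2)\big).\qquad∎$$

**Theorem C(1).** Fix $r$ with $\pi/(2r+2)<\theta/2$. Theorem A gives a splitting method of order $r$ with coefficients in $\Sigma_{\theta/2}$. Compose it by Theorem B with steps in $\Sigma_{\theta/2}$. ∎

**Theorem C(2).** Start from a real method with error $O(h^{d_0})$, where $d_0$ is a large absolute constant. Such methods exist by [12, 14]. Apply Proposition 7 a total of $J=\lceil\log_2(p+1)\rceil$ times. The inverse of a product of exponentials is a product of equally many exponentials, and each exponential can be counted as one stage. The number of stages is at most a constant times
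$$\prod_{i<J}C(2^id_0)^4=2^{2J^2+O(J)}=p^{\,2\log_2p+O(1)}.\qquad∎$$

## 6. The lower bound

We prove Theorem C(3). Substitute
$$X_0=\begin{pmatrix}\xi&1\\0&0\end{pmatrix},\qquad X_1=\begin{pmatrix}\nu&0\\0&0\end{pmatrix},\qquad X_i=0\quad(i\ge2).$$
Put $x_j=\sum_{i\le j}c_{i0}$ and $y_j=\sum_{i\le j}c_{i1}$. The upper right entries of $\Psi(h)$ and $e^{hH}$ are
$$h\sum_{j=1}^N\int_{x_{j-1}}^{x_j}e^{h(\xi x+\nu y_{j-1})}dx\qquad\text{and}\qquad h\int_0^1e^{h(\xi+\nu)t}dt.$$
They agree through degree $p$ in $h$, for all $\xi,\nu$. Hence
$$\sum_j\int_{x_{j-1}}^{x_j}f(x,y_{j-1})\,dx=\int_0^1f(t,t)\,dt$$
for every polynomial $f$ of degree less than $p$. Taking $f=\partial_xg$ gives, whenever $\deg g\le p$,
$$\sum_{j=1}^N\big[g(x_j,y_{j-1})-g(x_{j-1},y_{j-1})\big]=\int_0^1(\partial_xg)(t,t)\,dt.\tag{5}$$

Let $k=\lfloor(p-1)/2\rfloor$ and suppose that $2N<(k+1)(k+2)/2$. Then some nonzero polynomial $P$ of degree at most $k$ vanishes at all the points on the left of (5). Write $P=(x-y)^aP_1$, where $q(t)=P_1(t,t)$ is not identically zero. Let $\bar q$ be the polynomial with conjugate coefficients, and set
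$$g(x,y)=(x-y)P_1(x,y)\bar q(x).$$
This polynomial has degree at most $2k+1\le p$ and vanishes at all those points. So (5) gives $\int_0^1|q|^2=0$, a contradiction.

Therefore $N\ge(k+1)(k+2)/4>p^2/16$. ∎

## 7. Unbounded operators

The formal order yields convergence by the argument of Hansen and Ostermann [6], which we include.

**Corollary 8.** Let $A,B$ be operators on a complex Banach space, and let $0<\eta<1$. Assume:

* $A$, and $\beta B$ for all $|\beta-1|<\eta$, generate $C_0$-semigroups of norm at most $e^{\omega t}$;
* an extension $L$ of $A+B$ generates a $C_0$-semigroup;
* for $u(t)=e^{tL}u_0$, every word of length at most $p+1$ in $A,B$ is defined on $u(t)$, and its value is bounded uniformly for $t\in[0,T]$.

Then the method of Theorem A with $X_0=A$ and $X_1=B$ satisfies $\|\Psi(h)\|\le e^{2\omega h}$ and
$$\|\Psi(h)^nu_0-u(nh)\|\le Ch^p\qquad(h>0,\ nh\le T).$$

*Proof.* The stability bound follows by multiplying the bounds for the $2N$ factors.

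For each of the generators $Z$ and each $v\in D(Z^k)$,
$$e^{hZ}v=\sum_{i<k}\frac{h^iZ^iv}{i!}+O(h^k\|Z^kv\|).$$
Expand $\Psi(h)u(t)$ starting from its rightmost factor, using $k=p+1-i$ on a term that already has degree $i$ in $h$. Every remainder is $O(h^{p+1})$ and stays so under the remaining bounded factors. By Theorem A, the polynomial part equals that of $e^{hL}u(t)$. The local error is therefore $O(h^{p+1})$, uniformly in $t$. Conclude with
$$\Psi(h)^nu_0-u(nh)=\sum_{i=0}^{n-1}\Psi(h)^{n-1-i}\big(\Psi(h)-e^{hL}\big)u(ih).\qquad∎$$

The hypothesis on $B$ holds if $B$ is bounded, or self-adjoint and bounded above on a Hilbert space. No analyticity is required of $A$. For instance, $A$ may be a transport operator and $B$ a diffusion, as in kinetic Fokker–Planck equations.
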